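# The Price of Splitting a Budget in Prediction Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much forecasting power a prediction market can lose when a budget is divided among like-minded traders. For every set of securities, under the quadratic market maker, one trader improves the forecast at most $4+\frac12\ln\kappa$ times as much as any crowd with the same total budget. Here $\kappa$ is the largest payout of a fair one-dollar bet. The bound is optimal, including the constant $\frac12$: in some markets with two securities, *every* cost function loses a factor $(\frac12-o(1))\ln\kappa$, and a crowd can do worse than one trader despite having $\kappa^{1-o(1)}$ times as much money. Hence no choice of cost function achieves budget additivity in general. In contrast, every market is exactly budget additive in the limit if traders keep returning to revise their positions. Finally, we identify what an arbitrary market computes when many small traders disagree: the budget-weighted median of their beliefs in the Funk metric.

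## 1 INTRODUCTION

Suppose that a prediction market misprices a football tournament, and that a thousand fans, each able to lose ten dollars, agree on what the prices should be. Will they correct the market as well as one fan who can lose ten thousand dollars? Prediction markets exist to collect information that is spread over many people, so a market that responds much less to dispersed money than to concentrated money fails at its main job.

Devanur, Dudík, Huang and Pennock [5] posed this question for cost-function market makers [1, 11], under the budget constraint of Fortnow and Sami [7]. They call a market *budget additive* if the crowd and the single trader always have the same effect. They prove additivity under an acute angles condition, which they verify for the logarithmic market scoring rule (LMSR) on independent questions and in a few other cases. They also show that the quadratic market maker can fail to be additive on a triangle.

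This leaves the designer of a general combinatorial market with three questions. Does a budget-additive market maker always exist? If not, how large is the loss, and which market maker minimizes it? And what do the prices mean when budget-constrained traders disagree?

Our main result, Theorem 4.1, answers the first two in the worst case. We measure the effect of trading by its *gain*, the improvement in the expected score of the market's forecast under the traders' belief $\mu$. The relevant parameter is the *longest odds* $\kappa(\mu)$: the most that a one-dollar bet, built from the securities and fair under $\mu$, can pay.

- Under the quadratic market maker, in any dimension and for any division of the budget, the single trader gains at most $4+\frac12\ln\kappa(\mu)$ times as much as the crowd.
- In some markets with two securities, every cost function suffers the ratio $(\frac12-o(1))\ln\kappa$. Extra money is a poor remedy, since the crowd can still be behind with $\kappa^{1-o(1)}$ times the single trader's budget.

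Thus the quadratic market maker, which supplies the counterexample in [5], is asymptotically optimal in the worst case. For $n$ securities on arbitrary, logically related events, its ratio is $O(n^2\log n)$ whatever the belief (Corollary 4.3). We also bound the ratio for the combinatorial LMSR (Theorem 4.4).

Two further results hold for all outcome spaces and all cost functions. If traders keep returning, the prices converge, and for a common belief the limit is exactly the single trader's price (Theorem 5.1). If many small traders with different beliefs arrive at random, the prices concentrate at a geometric median of the beliefs (Theorem 5.2). This median depends only on the share of the money behind each belief, which answers the third question.

**Proof overview and techniques.** A trader's final wealth is a nonnegative affine function of the outcome. This yields a dual formula for the gain in terms of a number $r$: the smallest factor by which the outcome polytope can be scaled about $\mu$ and still contain the price. As the crowd trades, $r$ decreases.

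For the upper bound, we substitute the crowd's final price into the single trader's dual formula. Trades that end with $r$ at least $\kappa$ times its final value contribute only a constant factor. During the remaining trades, $\ln r$ varies by at most $\ln\kappa$, and the Cauchy–Schwarz inequality bounds the distance the price moves.

For the lower bound, we build a polygon with many nearly parallel edges, whose lines lie at geometrically increasing distances from $\mu$. Each edge represents a bet. Small traders take these bets one after another, each when it is barely profitable per share. A large trader goes directly to one of the last bets. An averaging argument finds a place where this happens for any given convex cost.

**Other related work.** Eisenberg and Gale [6] and Manski [13] describe static equilibria of budget-constrained risk-neutral traders in complete and binary markets, respectively. Our median reduces to their prices in those cases. On the simplex, its objective also appears in budget aggregation with Leontief utilities [3]. Othman and Sandholm [15] show that the order of arrival matters when traders disagree. The view of random arrivals as stochastic mirror descent is due to Frongillo, Della Penna and Reid [9]. For returning risk-averse traders, convergence is known in binary markets [18] and in complete markets [19].

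Comparing the crowd with one trader resembles comparing forward stagewise regression with the lasso [8, 12], or a one-homogeneous gradient flow with variational regularization [4]. Those works treat symmetric penalties, which correspond to $\kappa=2$. The logarithmic loss studied here comes from asymmetry.

## 2 PRELIMINARIES

**Outcomes and beliefs.** We use the model of [5]. An outcome $\omega\in\mathbb R^n$ lists the payoffs of $n$ securities. The set $\Omega$ of outcomes is finite, and $\mathcal M=\operatorname{conv}(\Omega)$. We assume that $\mathcal M$ has nonempty interior. For the two standard costs below, markets with redundant securities are covered by working in $\operatorname{aff}(\mathcal M)$. A *belief* is a vector $\mu\in\operatorname{int}\mathcal M$ of expected payoffs.

**Costs and divergences.** A *cost function* is a differentiable convex function $C:\mathbb R^n\to\mathbb R$ whose conjugate $C^*$ is finite on $\mathcal M$. The price at state $q$ is $p(q)=\nabla C(q)$. Moving the state from $q$ to $q'$ yields the profit
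$$U(q',\nu;q)=(q'-q)\cdot\nu-C(q')+C(q)$$
when payoffs are $\nu$. In terms of the Bregman divergence $D(q,\nu)=C(q)+C^*(\nu)-q\cdot\nu$,
$$U(q',\nu;q)=D(q,\nu)-D(q',\nu)\qquad(\nu\in\mathcal M).\tag{2.1}$$

We use the following standard facts [17]. The map $p$ is continuous, and its image contains $\operatorname{int}\mathcal M$. The divergence is nonnegative and vanishes exactly when $p(q)=\nu$. It is lower semicontinuous, and it is continuous on $\mathbb R^n\times\operatorname{int}\mathcal M$.

The *quadratic cost* is $C(q)=\frac12\|q\|^2$, with $p(q)=q$ and $D(q,\nu)=\frac12\|q-\nu\|^2$. The *log-partition cost*, or combinatorial LMSR, is $C(q)=\ln\sum_\omega e^{q\cdot\omega}$. With $P_q(\omega)=e^{q\cdot\omega-C(q)}$, it satisfies $D(q,p(q'))=\mathrm{KL}(P_{q'}\Vert P_q)$.

**Wealth and budgets.** A trader's cash and securities are worth $W(\omega)$ in outcome $\omega$. We call the affine function $W$ her *wealth*. A new trader with budget $B>0$ has $W\equiv B$.

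A trade from $q$ to $q'$ adds $U(q',\cdot\,;q)$ to her wealth. It is *feasible* if the new wealth is nonnegative on $\mathcal M$. Its *gain* is $U(q',\mu;q)$, which by (2.1) is both her expected profit and the reduction in forecast error. Traders are myopic: each makes an *optimal* trade, meaning a feasible trade of maximum gain, with ties broken arbitrarily. The initial state $q_0$ is always assumed to have $p(q_0)\in\mathcal M$.

**Definition 2.1 (Crowds).** Fix $\mu$ and $q_0$. Let $\hat G(B)$ be the gain of one trader with budget $B$. A *crowd* with total budget $B$ consists of traders with belief $\mu$ and positive budgets $B_1+\dots+B_T=B$, who trade once each, in order. We write $G$ for the sum of their gains.

The crowd's final state is feasible for the single trader, so $G\le\hat G(B)$. Budget additivity requires that this state be optimal for the single trader, that is, $G=\hat G(B)$.

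## 3 CHARACTERIZING OPTIMAL TRADES

Write $\mathcal M=\{\nu:s_i(\nu)\ge0\text{ for all }i\}$ for finitely many nonconstant affine functions $s_i$. By Farkas' lemma, every affine function that is nonnegative on $\mathcal M$ has the form $\sum_i a_is_i$ with $a_i\ge0$. No constant term is needed because $\mathcal M$ is bounded.

**Definition 3.1.** For a belief $\mu$ and $\nu\in\mathcal M$, let
$$u_\mu(\nu)=\min_i\frac{s_i(\nu)}{s_i(\mu)},\qquad r_\mu(\nu)=1-u_\mu(\nu),\qquad \kappa(\mu)=\max_{i,\,\omega}\frac{s_i(\omega)}{s_i(\mu)}.$$
An $s_i$ that attains the minimum is *tight* at $\nu$. We omit $\mu$ when it is fixed.

These numbers do not depend on the chosen description of $\mathcal M$. The function $u$ is concave, takes values in $[0,1]$, and is positive exactly on $\operatorname{int}\mathcal M$. Every $\nu\in\mathcal M$ can be written as
$$\nu=u(\nu)\mu+r(\nu)x\quad\text{with }x\in\mathcal M.\tag{3.1}$$
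Also $\kappa\ge2$: take a chord through $\mu$ and an $s_i$ that vanishes at its nearer endpoint.

If $W=\sum_ia_is_i$ with $a_i\ge0$, then for all $\nu\in\mathcal M$,
$$u(\nu)W(\mu)\le W(\nu)\le\kappa W(\mu),\qquad \|\nabla W\|\le \frac{W(\mu)}{\operatorname{dist}(\mu,\partial\mathcal M)}.\tag{3.2}$$
The first inequality is an equality exactly when every $s_i$ with $a_i>0$ is tight at $\nu$. Since gains are at most $D(q,\mu)$, the last inequality shows that the feasible trades form a compact set. Hence optimal trades exist.

The next lemma is a form of the KKT lemma of [5] that allows existing holdings.

**Lemma 3.2.** *Suppose a trader has wealth $W\ge0$ on $\mathcal M$ at a state with price $p$. Then either $p\in\mathcal M$ and $W(p)=u(p)W(\mu)$, or some trade has positive gain and leaves her wealth strictly positive on $\mathcal M$.*

*Proof.* Suppose the first alternative fails. If $p\notin\mathcal M$, let $V=W+s_i$, where $s_i(p)<0$. Otherwise let $V=W(\mu)s_i/s_i(\mu)$, where $s_i$ is tight at $p$. In both cases $V\ge0$ on $\mathcal M$, $V(\mu)\ge W(\mu)$, and $V(p)<W(p)$. Buying the bundle $\alpha\nabla(V-W)$ changes the wealth to
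$$(1-\alpha)W+\alpha V+\alpha\bigl(W(p)-V(p)\bigr)-o(\alpha).$$
Take $\alpha>0$ small. ∎

**Theorem 3.3 (Dual formula).** *Suppose a new trader with budget $B$ makes an optimal trade from $q_0$ to $q$, with gain $g$. Then $p(q)\in\operatorname{int}\mathcal M$, and for all $\nu\in\mathcal M$,*
$$u(\nu)(B+g)\le B+D(q_0,\nu)-D(q,\nu),\tag{3.3}$$
*with equality at $\nu=p(q)$. Her final wealth is a nonnegative combination of the $s_i$ that are tight at $p(q)$. Moreover,*
$$B+\hat G(B)=\min_{\nu\in\operatorname{int}\mathcal M}\frac{B+D(q_0,\nu)}{u(\nu)},\tag{3.4}$$
*and $p(q)$ is the only minimizer.*

*Proof.* The right side of (3.3) is her final wealth $W(\nu)$, and $W(\mu)=B+g$. So (3.3) follows from (3.2). No further feasible trade has positive gain, so Lemma 3.2 gives $p(q)\in\mathcal M$ and equality at $p(q)$. This proves the claim about tight functions. Since the right side is positive at $p(q)$, it also gives $u(p(q))>0$. Finally, (3.4) and uniqueness follow because $D(q,\nu)>0$ for $\nu\ne p(q)$. ∎

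## 4 APPROXIMATE BUDGET ADDITIVITY

**Theorem 4.1 (The price of splitting a budget).**

*(a) Under the quadratic cost, for every outcome space, belief, initial state and crowd,*
$$\hat G(B)\le\bigl(4+\tfrac12\ln\kappa(\mu)\bigr)\,G.$$

*(b) For every $\varepsilon>0$ and all sufficiently large $K$, there is an outcome space $\Omega\subset\mathbb R^2$ with $O_\varepsilon(\log K)$ outcomes and the following property. For every cost function, there are a belief with $\kappa(\mu)\le K$, an initial state, and a budget $B$, such that every crowd with total budget $B$ and sufficiently small individual budgets satisfies*
$$\hat G(B)\ge\bigl(\tfrac12-\varepsilon\bigr)(\ln K)\,G\qquad\text{and}\qquad \hat G\bigl(B/K^{1-\varepsilon}\bigr)>G.$$

Since $\kappa$ is affinely invariant, part (a) holds for every positive definite quadratic cost, and in particular at every level of liquidity.

**Bounds for all beliefs.** The odds $\kappa(\mu)$ diverge as $\mu$ approaches the boundary of $\mathcal M$, but the ratio stays bounded. Let $\Delta$ be the diameter of $\mathcal M$. Let $\eta$ be the least positive distance from an outcome to the hyperplane of a facet.

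**Theorem 4.2.** *Under the quadratic cost, $\hat G(B)\le O\bigl(n\log(2n\Delta/\eta)\bigr)\,G$, with an absolute implied constant.*

**Corollary 4.3 (Event securities).** *Under the quadratic cost, if $\Omega\subseteq\{0,1\}^n$ and $n\ge2$, then $\hat G(B)\le O(n^2\log n)\,G$.*

**Other cost functions.** Under any cost, splitting loses at most a factor of three once the total budget reaches the market maker's worst-case loss. The combinatorial LMSR also has a guarantee for smaller budgets.

**Theorem 4.4.** *(a) For every cost function, $\hat G(B)\le(2+L/B)\,G$, where $L=\max_\omega D(q_0,\omega)$.*

*(b) For the log-partition cost, let $L'=\max_\omega\ln(1/P_{q_0}(\omega))$, which is $\ln|\Omega|$ when $q_0=0$. Then*
$$\hat G(B)\le\bigl[1+2(1+L')(2+\ln\kappa(\mu))\bigr]\,G.$$

These three statements are proved in Appendix A. We do not know whether Corollary 4.3 or Theorem 4.4(b) is tight.

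### 4.1 Proof of Theorem 4.1(a)

Let trader $t$ move the state from $q_{t-1}$ to $q_t$, with gain $g_t$ and final wealth $W_t$. Write
$$p_t=p(q_t),\quad u_t=u(p_t),\quad r_t=r(p_t),\quad w_t=B_t+g_t,\quad d_t=D(q_{t-1},p_t),\quad d_t'=D(q_t,p_{t-1}).$$
Parts 1 and 2 hold for every cost function.

**Part 1: Reduction to the final price.** Applying (3.3) at $p_t$ and at $p_{t-1}$ gives
$$r_tw_t=g_t-d_t,\qquad r_{t-1}w_t\ge g_t+d_t'.\tag{4.1}$$
Thus $r_t$ is nonincreasing. If $r_T=0$, then $p_T=\mu$ and $G=\hat G(B)$. So assume $r_T>0$, which makes every $g_t$ positive.

The equality in (4.1) can be rewritten as $u_tg_t=r_tB_t+d_t$. By monotonicity of $r_t$,
$$d_t\le u_Tg_t,\qquad r_TB\le u_TG.\tag{4.2}$$
Substituting $\nu=p_T$ into (3.4) now yields
$$\hat G(B)\le\frac{r_TB+D(q_0,p_T)}{u_T}\le G+\frac{D(q_0,p_T)}{u_T}.\tag{4.3}$$

Call trade $t$ *early* if $r_t\ge\kappa r_T$, and *late* otherwise. The early trades are $1,\dots,k$ for some $0\le k<T$. By (2.1),
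$$D(q_0,p_T)=\sum_{t\le k}U(q_t,p_T;q_{t-1})+D(q_k,p_T).\tag{4.4}$$

**Part 2: Early trades.** By (3.1) and (3.2), $W_t(p_T)\le(u_T+\kappa r_T)w_t$. For an early trade, $\kappa r_Tw_t\le r_tw_t\le g_t$. Therefore
$$U(q_t,p_T;q_{t-1})=W_t(p_T)-B_t\le g_t+(\kappa-1)r_Tw_t\le(2-1/\kappa)\,g_t.$$
If there is an early trade, then $u_T\ge1-1/\kappa$. Since $\kappa\ge2$, we obtain
$$\sum_{t\le k}U(q_t,p_T;q_{t-1})\le3u_T\sum_{t\le k}g_t.\tag{4.5}$$

**Part 3: Late trades.** Let $\Lambda=\ln(r_{k+1}/r_T)$. Then $\Lambda\le\ln\kappa$, and also $\Lambda\le\ln(1/r_T)\le u_T/r_T$. Hence
$$\Lambda=u_T\Lambda+r_T\Lambda\le u_T(\ln\kappa+1).\tag{4.6}$$
For the quadratic cost, $d_t'=d_t$. So (4.1) gives
$$\ln\frac{r_{t-1}}{r_t}\ge\ln\frac{g_t+d_t}{g_t-d_t}\ge\frac{2d_t}{g_t}.\tag{4.7}$$
Using (4.2) for $t=k+1$ and (4.7) for the later trades,
$$\sum_{t>k}\frac{d_t}{g_t}\le u_T+\frac\Lambda2\le u_T\,\frac{3+\ln\kappa}{2}.$$
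By the triangle and Cauchy–Schwarz inequalities,
$$D(q_k,p_T)\le\Bigl(\sum_{t>k}\sqrt{d_t}\Bigr)^2\le u_T\,\frac{3+\ln\kappa}2\sum_{t>k}g_t.$$
Together with (4.3)–(4.5), this gives
$$\hat G(B)\le\Bigl(1+\max\Bigl\{3,\frac{3+\ln\kappa}2\Bigr\}\Bigr)G\le\bigl(4+\tfrac12\ln\kappa\bigr)G.\qquad∎$$

### 4.2 Proof of Theorem 4.1(b)

Fix $0<\varepsilon\le1/100$ and put $\beta=\varepsilon^4$. It suffices to prove the statement with an absolute constant multiple of $\varepsilon$ in place of $\varepsilon$. We first choose the polygon. Given a cost function, we then choose a small scale $\sigma$, and finally the bound on individual budgets.

**Part 1: The polygon.** Let $m$ be the largest integer with $8\varepsilon^{-6}(1-\varepsilon)^{-m}\le K$. For large $K$,
$$\ln K=(1+O(\varepsilon))\,\varepsilon m.\tag{4.8}$$
For $j=0,\dots,m$, put $\varphi_j=\beta j/m$ and $c_j=\varepsilon^6(1-\varepsilon)^{m-j}$. Let $\mathcal M$ be the set on which all the functions
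$$s_j(\nu)=c_j-\varphi_j\nu_1+\nu_2,\qquad s_j'(\nu)=c_j-\varphi_j\nu_2+\nu_1,\qquad s_*(\nu)=1-\nu_1-\nu_2$$
are nonnegative. This polygon lies in $[-1,2]^2$, has the origin in its interior, and is symmetric under exchanging the coordinates. Let $\Omega$ be its set of at most $2m+3$ vertices.

Choose an open disc $\mathcal O$ about the origin so small that, on $\mathcal O$, each defining function is within a factor of two of its value at the origin, and
$$s_j-s_{j-1}\ge(1-\varepsilon)\varepsilon\,s_j\qquad(1\le j\le m).\tag{4.9}$$
All defining functions are at most $4$ on $\mathcal M$. Hence $\kappa(\mu)\le8/c_0\le K$ for every $\mu\in\mathcal O$.

**Part 2: Choosing the initial state.** Let $C$ be any cost function, and let
$$R_q(v)=C(q+v)-C(q)-v\cdot p(q)\ge0.$$
For a smooth $\chi\ge0$ with compact support in the open set $p^{-1}(\mathcal O)$, put $H_i=\int C\,\partial_i^2\chi$. A change of variables and integration by parts give
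$$\int\chi(q)R_q(ae_i)\,dq=\int C(q)\bigl[\chi(q-ae_i)-\chi(q)+a\,\partial_i\chi(q)\bigr]dq=\tfrac12a^2H_i+O(|a|^3).\tag{4.10}$$
In particular, $H_i\ge0$.

We can choose $\chi$ with $H_1+H_2>0$. Otherwise the distributional Hessian of $C$, which is positive semidefinite, vanishes on $p^{-1}(\mathcal O)$. Then $p$ takes only countably many values there, although it takes every value in $\mathcal O$. By symmetry, we may assume $H_2\ge H_1$.

For $\sigma>0$, define the following functions of $q$:
$$f(t)=\frac{R_q(t\sigma e_2)}\sigma,\qquad N=\frac1\sigma\sum_{i=1}^2\bigl[R_q(3\sigma e_i)+R_q(-3\sigma e_i)\bigr],$$
$$Y=\frac{f(1+\varepsilon^2)-f(1)}{\varepsilon^2},\qquad Y'=\frac{f(1-\varepsilon^2)-f(1-2\varepsilon^2)}{\varepsilon^2}.$$
Convexity gives $Y\ge Y'$. Integrate against $\chi$, divide by $\sigma H_2$, and let $\sigma\to0$. By (4.10), the limits are as follows.

| $f(1)$ | $f(\varepsilon^2)$ | $Y$ | $Y-Y'$ | $N$ |
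|---|---|---|---|---|
| $1/2$ | $\varepsilon^4/2$ | $1+\varepsilon^2/2$ | $2\varepsilon^2$ | at most $18$ |

So for every sufficiently small $\sigma$, some $q_0$ in the support of $\chi$ satisfies
$$f(1)+\frac{f(\varepsilon^2)}{\varepsilon^3}+\frac{Y-Y'}{\varepsilon}+\varepsilon N<\bigl(\tfrac12+21\varepsilon\bigr)Y.$$
All four terms on the left are nonnegative. At this $q_0$ we therefore have $Y>0$ and
$$f(1)\le\bigl(\tfrac12+21\varepsilon\bigr)Y,\quad f(\varepsilon^2)\le\varepsilon^3Y,\quad Y'\ge(1-\varepsilon)Y,\quad N\le Y/\varepsilon.\tag{4.11}$$

Take $q_0$ as the initial state, and take the belief
$$\mu=p(q_0)-(z,0),\qquad z=(1+6\varepsilon)Y/\beta.$$
As $\sigma\to0$, continuity of $p$ gives $Y\to0$ uniformly on the support of $\chi$. We can thus fix $\sigma$ so that $\mu\in\mathcal O$ and $r_0=r(p(q_0))\le\frac12$.

**Part 3: Prices near the initial state.** Write $R=R_{q_0}$. By convexity, $0\le R\le\sigma N$ on the $\ell_1$-ball of radius $3\sigma$. Hence $|\partial_iR|\le N\le Y/\varepsilon$ on the $\ell_1$-ball of radius $2\sigma$. In that ball,
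$$|R(v_1,v_2)-R(0,v_2)|\le|v_1|\,Y/\varepsilon.\tag{4.12}$$

Let $S=[-2\beta\sigma,2\beta\sigma]\times[-\sigma,\sigma]$. Its *top* is the part where $v_2\ge(1-\varepsilon^2)\sigma$. For $v\in S$, write
$$p(q_0+v)-\mu=(x,y)=\bigl(z+\partial_1R(v),\ \partial_2R(v)\bigr).$$
The derivative bounds give
$$(1+5\varepsilon)Y\le\beta x\le(1+7\varepsilon)Y,\qquad|y|\le x.\tag{4.13}$$
By (4.12), the secant slopes $Y$ and $Y'$ change by at most $4\varepsilon Y$ when they are computed on the vertical line through $v$. Convexity along that line gives
$$y\le(1+4\varepsilon)Y\ \text{ on }S,\qquad y\ge(1-5\varepsilon)Y\ \text{ on the top of }S.\tag{4.14}$$

The tight functions at a price $p$ are those that maximize $(s(\mu)-s(p))/s(\mu)$, and the maximum is $r(p)$. For $v\in S$, this ratio is:

- negative for each $s_j'$, because $\varphi_jy-x<0$;
- at most $4x\le8Y/\varepsilon^4$ for $s_*$;
- equal to $(\beta x-y)/s_m(\mu)\ge Y/(2\varepsilon^5)>8Y/\varepsilon^4$ for $s_m$.

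So only the functions $s_j$ can be tight, and a tight $s_j$ has $r(p)s_j(\mu)=\varphi_jx-y>0$.

We need two further facts about a tight $s_j$. First, if $r(p)\le r_0$, then
$$\varphi_jx-y\le\xi:=\frac{(1+7\varepsilon)Y}{(1-\varepsilon)\varepsilon m}.\tag{4.15}$$
For $j\ge1$, subtract $r(p)s_{j-1}(\mu)\ge\varphi_{j-1}x-y$ from the equality for $s_j$. This gives $r(p)(s_j(\mu)-s_{j-1}(\mu))\le\beta x/m$, and (4.9) and (4.13) imply (4.15). For $j=0$, note that $y=0$ at $q_0$, so some $s_i$ with $i\ge1$ is tight there. Then $r(p)s_0(\mu)\le r_0s_i(\mu)\le\xi$ by the first case.

Second, on the top of $S$ we have $j/m>y/(\beta x)\ge1-12\varepsilon$. Hence
$$s_j(\mu)\ge c_*:=\tfrac12\varepsilon^6(1-\varepsilon)^{12\varepsilon m}.\tag{4.16}$$

**Part 4: The crowd gains little.** Let $B=\varepsilon^2\sigma c_*/4$. Consider a crowd with total budget $B$, in the notation of Section 4.1, and let $\delta_t=q_t-q_{t-1}=\nabla W_t$. By (4.1), $r_t\le r_0\le\frac12$ and $g_t\le w_t/2$. Thus $w_t\le2B_t$. By (3.2), the steps $\delta_t$ are uniformly small when the individual budgets are small.

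We show by induction that $q_t-q_0$ stays in the triangle
$$\{v:\ -\beta v_2\le v_1\le0,\ \ 0\le v_2\le(1-\varepsilon^2/2)\sigma\},$$
which lies in the interior of $S$. If the claim holds before time $t$, then $q_t-q_0\in S$, because the step is small. By Theorem 3.3 and Part 3, $W_t=\sum_ja_js_j$, where $a_j\ge0$ and the sum is over tight functions. So
$$\delta_t=\sum_ja_j(-\varphi_j,1).$$
This preserves $-\beta v_2\le v_1\le0$ and increases $v_2$ by $h_t=\sum_ja_j$. If the trade ends in the top of $S$, then $2B_t\ge w_t\ge c_*h_t$ by (4.16). All such trades together increase $v_2$ by at most $2B/c_*=\varepsilon^2\sigma/2$. This completes the induction and shows that $\sum_th_t\le\sigma$.

By convexity of $C$ and (4.15),
$$g_t\le\delta_t\cdot(\mu-p_{t-1})=\delta_t\cdot(\mu-p_t)+\delta_t\cdot(p_t-p_{t-1})\le h_t\xi+2h_t\|p_t-p_{t-1}\|.$$
The price is uniformly continuous on $q_0+S$. So for sufficiently small individual budgets, $g_t\le(1+\varepsilon)\xi h_t$. Summing over $t$,
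$$G\le(1+O(\varepsilon))\frac{\sigma Y}{\varepsilon m}.\tag{4.17}$$

**Part 5: One trader gains much more.** Suppose a trader at $q_0$ buys the bundle $a(-\varphi_\ell,1)$, where $0<a\le\sigma$. By (4.12), her gain is
$$g=a\varphi_\ell z-R(-a\varphi_\ell,a)\ge a\bigl(\ell/m-\varepsilon^3\bigr)Y-\sigma f(a/\sigma).\tag{4.18}$$
Her profit in outcome $\omega$ is $g+a(s_\ell(\omega)-s_\ell(\mu))$. If $g\ge0$, her worst-case loss is therefore at most
$$a\,s_\ell(\mu)\le2\sigma c_\ell=16\,\varepsilon^{-2}(1-\varepsilon)^{m-\ell-12\varepsilon m}\,B.\tag{4.19}$$

First take $a=\sigma$ and $\ell=\lfloor(1-13\varepsilon)m\rfloor$. For large $K$, the loss (4.19) is at most $B$. By (4.11) and (4.18), $g\ge(\frac12-35\varepsilon)\sigma Y$. With (4.8) and (4.17), this gives
$$\hat G(B)\ge\bigl(\tfrac12-O(\varepsilon)\bigr)(\ln K)\,G.$$

Next take $a=\varepsilon^2\sigma$ and $\ell=\lceil3\varepsilon m\rceil$. For large $K$, the loss (4.19) is at most $B/K^{1-16\varepsilon}$. By (4.11) and (4.18), $g\ge\varepsilon^3\sigma Y$, which exceeds $G$ by (4.17). Hence $\hat G(B/K^{1-16\varepsilon})>G$.

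In both cases the required size of $K$ depends only on $\varepsilon$, and not on the cost function. ∎

## 5 RETURNING TRADERS AND DIFFERING BELIEFS

In this section the outcome space and the cost function are arbitrary, and traders may disagree. The quantity
$$F(\mu,\nu)=-\ln u_\mu(\nu)=\max_i\ln\frac{s_i(\mu)}{s_i(\nu)}$$
is the *Funk metric* of $\mathcal M$, a classical asymmetric distance [16]. It is convex in $\nu$. In market terms, $e^{F(\mu,\nu)}$ is the best expected payout per dollar of budget for a trader with belief $\mu$ who faces fixed prices $\nu$.

**Returning traders.** In the lower bound, the first traders keep bets that stop being optimal as the price moves. If they can revise these bets, the loss disappears.

**Theorem 5.1 (Returning traders).** *Consider finitely many traders with beliefs $\mu_i$ and positive budgets summing to $B$. They trade in any order in which each appears infinitely often. Each trade is optimal given the trader's current wealth. Then the prices converge to some $\bar p\in\operatorname{int}\mathcal M$, and:*

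*(a) If all beliefs are equal, $\bar p$ is the price reached by one trader with that belief and budget $B$.*

*(b) In general, $\bar p$ minimizes $D(q_0,\nu)+\sum_im_iF(\mu_i,\nu)$, where $m_i$ is the limit of trader $i$'s wealth evaluated at $\bar p$.*

**Large crowds.** Now suppose that traders arrive once each. Their pairs $(\mu_t,B_t)$ are independent and identically distributed, with $0<B_t\le1$ and with $\mu_t$ in a fixed compact subset of $\operatorname{int}\mathcal M$. The function
$$\Phi(\nu)=\mathbb E\bigl[B_1F(\mu_1,\nu)\bigr]$$
is convex on $\operatorname{int}\mathcal M$ and tends to infinity at the boundary. Its minimizers, the *Funk medians*, form a nonempty compact set $Z\subset\operatorname{int}\mathcal M$.

**Theorem 5.2 (Large crowds).** *Run the market with liquidity $b$, that is, with cost $bC(q/b)$ and initial state $bq_0$. For every $\varepsilon>0$ there is $c>0$ such that, for all $b\ge1/c$ and $T\ge b/c$, the price after $T$ traders satisfies*
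$$\Pr\bigl[\operatorname{dist}(p_T,Z)>\varepsilon\bigr]\le e^{-cb}.$$
*The constant $c$ may depend on $\Omega$, $C$, $q_0$ and the distribution of traders.*

The set $Z$ depends neither on the cost function nor on how money is divided among traders with the same belief. To reach it, the liquidity should be large relative to individual budgets and small relative to their total. In this regime a designer may consider budgets in aggregate in any market, a benefit that [5] suggested for budget-additive markets.

On the simplex, minimizing $\Phi$ is the dual of the Eisenberg–Gale program, so the Funk median is the parimutuel consensus [6]. For one binary event and continuously distributed beliefs, the first-order condition says that traders with $\mu>\nu$ hold a fraction $\nu$ of the money. This is Manski's price [13].

Both theorems are proved in Appendix B.

## A PROOFS OF THE REMAINING UPPER BOUNDS

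We keep the notation of Section 4.1 and again assume $r_T>0$.

*Proof of Theorem 4.2.* If $r_T\ge\frac12$, repeat Part 3 of Section 4.1 with $k=0$ and with $2$ in place of $\kappa$. This gives $\hat G(B)\le3G$. Otherwise (4.3) gives $\hat G(B)\le G+E^2$, where $E=\|p_T-p_0\|$. It remains to bound $E$, which we may assume is positive.

Take the $s_i$ to be the facet functions, normalized to have unit gradients. Put $\delta_t=p_t-p_{t-1}=\nabla W_t$. By Carathéodory's theorem, $\mu$ is a convex combination $\sum_{j=0}^n\lambda_j\omega_j$ of outcomes. At step $t$, call the index $j$
$$\textit{heavy}\ \text{ if }\ r_t\lambda_j\ge\frac E\eta,\qquad\textit{light}\ \text{ if }\ r_{t-1}\lambda_j\le\frac{E}{2(n+1)\Delta}.$$
No index is both. Call the step *critical* if some index is neither.

For a fixed $j$, the steps at which $j$ is neither heavy nor light are consecutive. Omitting the first and last of them, the terms $\ln(r_{t-1}/r_t)$ sum to at most $\ln(2(n+1)\Delta/\eta)$. By (4.7) and $d_t\le g_t$,
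$$\sum_{t\text{ critical}}\frac{d_t}{g_t}\le A:=(n+1)\Bigl(2+\frac12\ln\frac{2(n+1)\Delta}\eta\Bigr).$$
By Cauchy–Schwarz, the critical steps have total length at most $\sqrt{2AG}$.

Now consider a step that is not critical. Write $W_t=\sum_ia_is_i$ over the tight functions. Split $\delta_t=\delta'+\delta''$, where $\delta'$ collects the terms $a_i\nabla s_i$ for which $s_i$ is positive at some heavy $\omega_j$. Each such $s_i$ has $r_ts_i(\mu)\ge r_t\lambda_j\eta\ge E$. Hence
$$g_t\ge r_tw_t\ge E\|\delta'\|.$$

We next choose a vector $e_t$ such that $\nabla s_i\cdot e_t\ge\nabla s_i\cdot\delta_t$ for every $s_i$ that contributes to $\delta''$.

- If some index $j_0$ is heavy, let $e_t=(r_{t-1}-r_t)\sum_{j\text{ light}}\lambda_j(\omega_j-\omega_{j_0})$. Since $s_i$ vanishes at all heavy outcomes,
$$\nabla s_i\cdot e_t=(r_{t-1}-r_t)s_i(\mu)\ge s_i(p_t)-s_i(p_{t-1}).$$
- If all indices are light, write $p_{t-1}=u_{t-1}\mu+r_{t-1}x$ with $x\in\mathcal M$, and let $e_t=(r_{t-1}-r_t)(\mu-x)$. Then $s_i(p_{t-1}+e_t)\ge u_ts_i(\mu)=s_i(p_t)$.

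In both cases $(\delta_t-\delta')\cdot(\delta_t-e_t)\le0$. So $\delta_t$ lies in the ball with diameter $[\delta',e_t]$, and $\|\delta_t\|\le\|\delta'\|+\|e_t\|$. Also,
$$\|e_t\|\le\Delta\sum_{j\text{ light}}(r_{t-1}-r_t)\lambda_j.$$
Summing over $t$ and telescoping for each $j$ gives $\sum_t\|e_t\|\le E/2$.

Altogether, $E\le\sqrt{2AG}+G/E+E/2$. Hence $E^2=O(AG)$. ∎

*Proof of Corollary 4.3.* We have $\Delta\le\sqrt n$. A positive squared distance from an outcome to the affine hull of a facet is a ratio of two Gram determinants of vectors in $\{-1,0,1\}^n$. The numerator is at least $1$, and the denominator is at most $n^n$ by Hadamard's inequality. So $\eta\ge n^{-n/2}$, and Theorem 4.2 applies. ∎

*Proof of Theorem 4.4.* (a) Write $p_T=u_T\mu+r_Tx$ with $x\in\mathcal M$. Then
$$D(q_0,p_T)=U(q_T,p_T;q_0)=u_TG+r_TU(q_T,x;q_0)\le u_TG+r_TL.$$
Now apply (4.3) and the bound $r_T/u_T\le G/B$ from (4.2).

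(b) We have $U(q,\omega;q_0)=\ln(P_q(\omega)/P_{q_0}(\omega))$, so $L\le L'$. If $B\ge L'$, part (a) suffices. Otherwise the budget constraints give $P_{q_k}(\omega)\ge e^{-B}P_{q_0}(\omega)\ge e^{-2L'}$ for every $\omega$.

We use the standard comparison [14, Lemma 7.23]
$$\bigl\|\sqrt{P'}-\sqrt P\bigr\|^2\le\mathrm{KL}(P'\Vert P)\le\Bigl(2+\ln\max_\omega\frac{P'(\omega)}{P(\omega)}\Bigr)\bigl\|\sqrt{P'}-\sqrt P\bigr\|^2.$$
With the triangle inequality, it gives
$$D(q_k,p_T)\le(2+2L')\Bigl(\sum_{t>k}\sqrt{d_t}\Bigr)^2.$$
For every cost, (4.1) implies $\ln(r_{t-1}/r_t)\ge d_t/g_t$. Then (4.2) and (4.6) give $\sum_{t>k}d_t/g_t\le u_T(2+\ln\kappa)$. The claim follows from Cauchy–Schwarz and (4.3)–(4.5). ∎

## B PROOFS OF THEOREMS 5.1 AND 5.2

*Proof of Theorem 5.1.* Let $W_i^t$ be trader $i$'s wealth after $t$ trades, and write $u_i=u_{\mu_i}$. By (2.1) and (3.2), for all $\nu\in\mathcal M$,
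$$\sum_iW_i^t(\mu_i)\,u_i(\nu)\le\sum_iW_i^t(\nu)=B+D(q_0,\nu)-D(q_t,\nu).\tag{B.1}$$
So the functions $W_i^t$ are uniformly bounded on $\mathcal M$, and $q_t=q_0+\sum_i\nabla W_i^t$ is bounded. Each $W_i^t(\mu_i)$ is nondecreasing and converges to some $w_i>0$. In particular, the gains of the trades tend to zero. All prices lie in $\mathcal M$ by Lemma 3.2.

We use a subsequence argument familiar from products of projections in arbitrary order [2]. Choose times $t_k\to\infty$ along which $q_t\to\bar q$ and $W_i^t\to\bar W_i$ for all $i$. Let $\bar p=p(\bar q)$ and
$$I=\{i:\bar W_i(\bar p)=w_iu_i(\bar p)\}.$$
We claim that $I$ contains every trader.

Suppose not. Let $t_k'\ge t_k$ be the time just before the next trade by someone outside $I$. Only members of $I$ trade in between, so
$$D(q_{t_k'},\bar p)-D(q_{t_k},\bar p)\le\sum_{i\in I}\Bigl[W_i^{t_k}(\bar p)-u_i(\bar p)\,W_i^{t_k'}(\mu_i)\Bigr]\longrightarrow0.$$
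Pass to a subsequence on which $q_{t_k'}\to q'$ and the next trader is always the same $j\notin I$. Since $D(q_{t_k},\bar p)\to0$, we get $D(q',\bar p)=0$, that is, $p(q')=\bar p$. Moreover, $W_j^{t_k'}=W_j^{t_k}\to\bar W_j$.

At state $q'$ with wealth $\bar W_j$, Lemma 3.2 provides a bundle that has positive gain and leaves strictly positive wealth. By continuity, for all large $k$ the same bundle is feasible for $j$ at time $t_k'$, with gain bounded away from zero. This contradicts the fact that gains tend to zero, and proves the claim.

Taking limits in (B.1) now gives
$$\sum_iw_iu_i(\nu)\le B+D(q_0,\nu)\quad\text{for all }\nu\in\mathcal M,\quad\text{with equality at }\bar p.\tag{B.2}$$
Substituting $\nu=\bar p$ into (B.1) shows that $D(q_t,\bar p)\to0$ along the whole sequence. Since $q_t$ is bounded, $p(q_t)\to\bar p$. Equality in (B.2) forces some $u_i(\bar p)$ to be positive, so $\bar p\in\operatorname{int}\mathcal M$.

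For a common belief, (B.2) says that $\bar p$ minimizes the ratio in (3.4). This proves (a).

In general, the nonnegative differences $W_i^t(\bar p)-u_i(\bar p)W_i^t(\mu_i)$ have a sum that tends to zero. Hence $m_i=w_iu_i(\bar p)$. Using $-\ln x\ge1-x$ and (B.2),
$$\sum_im_i\bigl[F(\mu_i,\nu)-F(\mu_i,\bar p)\bigr]\ge\sum_iw_i\bigl[u_i(\bar p)-u_i(\nu)\bigr]\ge D(q_0,\bar p)-D(q_0,\nu).$$
This proves (b). ∎

*Proof of Theorem 5.2.* After rescaling, the cost is $C$, the initial state is $q_0$, and the budgets are $B_t/b$. We track
$$V(q)=\min_{\nu\in Z}D(q,\nu).$$

**Part 1: Constants.** Since $C(q)\ge q\cdot\omega-C^*(\omega)$, we have $D(q,\nu)\ge\max_\omega q\cdot(\omega-\nu)-O(1)$ for $\nu\in\mathcal M$. So for each compact $\mathcal K\subset\operatorname{int}\mathcal M$, the set
$$\{q:D(q,\nu)\le1\text{ for some }\nu\in\mathcal K\}\tag{B.3}$$
is compact. It follows that $V(q)\to0$ if and only if $\operatorname{dist}(p(q),Z)\to0$. We can therefore choose positive constants $\theta,\varepsilon',\psi,\zeta$, in this order, such that:

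- $V(q)\le2\theta$ implies $\operatorname{dist}(p(q),Z)\le\varepsilon$;
- $V(q)\ge\theta$ implies $\operatorname{dist}(p(q),Z)\ge2\varepsilon'$;
- $\Phi\ge\min\Phi+2\psi$ at distance at least $\varepsilon'$ from $Z$;
- $\zeta\le\psi$ and $\zeta\operatorname{diam}(\mathcal M)\le\varepsilon'$.

**Part 2: One step.** Condition on the history before trader $t$. Let $\nu\in Z$ attain $V(q_{t-1})$, and put $\tilde p=(p_{t-1}+\zeta\nu)/(1+\zeta)$. Write $u=u_{\mu_t}$. By compactness, $u(\nu)\ge u_{\min}$ for a constant $u_{\min}>0$. We claim that for all large $b$, uniformly over histories and traders,
$$u(p_t)\le u(p_{t-1})+\zeta u(\nu)\le(1+\zeta)\,u(\tilde p).\tag{B.4}$$

The second inequality is concavity. The first is immediate if $u(p_t)\le\zeta u_{\min}$. Otherwise $p_t$ lies in a fixed compact subset of $\operatorname{int}\mathcal M$, so $q_t$ lies in a fixed compact set by (B.3). Inequality (3.3) at $p_{t-1}$ gives $D(q_t,p_{t-1})\le1/b$. By compactness and lower semicontinuity, $\|p_t-p_{t-1}\|\to0$ uniformly as $b\to\infty$. The functions $u_{\mu_t}$ are uniformly Lipschitz, so (B.4) follows.

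By Theorem 3.3, trader $t$'s final wealth at her belief is at least $B_t/(b\,u(p_t))$. Applying (3.3) at $\nu$ and then (B.4),
$$V(q_t)-V(q_{t-1})\le\frac{B_t}b\Bigl(1-\frac{u(\nu)}{u(p_t)}\Bigr)\le\frac{B_t}b\ln\frac{u(p_t)}{u(\nu)}\le\frac{X_t}b,$$
where
$$X_t=\zeta+B_t\bigl[F(\mu_t,\nu)-F(\mu_t,\tilde p)\bigr].$$
Since $u(\tilde p)\ge\zeta u_{\min}/(1+\zeta)$, we have $|X_t|\le A$ for a constant $A$. If $V(q_{t-1})\ge\theta$, then $\operatorname{dist}(\tilde p,Z)\ge\varepsilon'$. In that case the conditional mean of $X_t$ is $\zeta+\Phi(\nu)-\Phi(\tilde p)\le-\psi$.

**Part 3: Concentration.** We finish with a standard drift argument [10]. Since $X_t$ is bounded, there are constants $\lambda>0$ and $\gamma<1$ such that the conditional mean of $e^{\lambda X_t}$ is at most $\gamma$ whenever $V(q_{t-1})\ge\theta$. Hence
$$\mathbb E\,e^{\lambda bV(q_t)}\le\gamma\,\mathbb E\,e^{\lambda bV(q_{t-1})}+e^{\lambda(b\theta+A)}.$$
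Iterating and applying Markov's inequality,
$$\Pr[V(q_T)>2\theta]\le e^{-2\lambda b\theta}\Bigl(\gamma^Te^{\lambda bV(q_0)}+\frac{e^{\lambda(b\theta+A)}}{1-\gamma}\Bigr).$$
For a sufficiently small $c>0$, this is at most $e^{-cb}$ whenever $b\ge1/c$ and $T\ge b/c$. ∎
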